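\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Spring areas, strong resonances and tori near the 3DL homoclinic transition in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a 3DL transition, an orbit is homoclinic to an equilibrium whose leading stable eigenvalues are one real eigenvalue and one complex pair. We find all non-hyperbolic one-round cycles and all two-round homoclinic orbits near a generic transition with saddle index $\nu<1$. The phase dimension is arbitrary, and no non-resonance or spectral gap conditions are needed. One explicit sign decides whether each period-doubling curve has a loop and two generalized period-doubling points, or neither. For $\nu<1/2$, strong resonances of all four types accumulate on the transition; they occur on cycles with one or with two rounds, according to the sign of a discriminant. For $\nu>1/2$ no nearby cycle has such a resonance. If the unstable manifold is one-dimensional, stable cycles exist for $\nu>1/3$ and not for $\nu<1/3$. These results answer questions of Kalia, Kuznetsov and Meijer.
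\end{abstract}

\section{Introduction}

Consider a $C^\infty$ family of ODEs
\begin{equation}\label{ode}
\dot z=f(z,\alpha),\qquad z\in\R^N,\quad \alpha\in\R^2,
\end{equation}
with a curve of orbits homoclinic to a hyperbolic equilibrium. What happens near this curve is governed by the \emph{leading} eigenvalues, those closest to the imaginary axis on either side \cite{HS,SSTC}. Let the leading unstable eigenvalue be real, and let the \emph{saddle index} $\nu$ be the ratio of the leading contraction rate to the leading expansion rate. If the leading stable eigenvalue is also real, a single cycle is generically born. If it is complex and $\nu<1$, there are infinitely many cycles \cite{Sh}.

There are two generic ways to pass from the first situation to the second along the homoclinic curve \cite{CK}. In Belyakov's case \cite{Bel}, two real eigenvalues collide. In the \emph{3DL transition}, a complex pair overtakes a real eigenvalue, so that the leading stable eigenspace is three-dimensional at one parameter value.

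Kalia, Kuznetsov and Meijer \cite{KKM} studied the 3DL transition for $N=4$ and $\nu<1$. Their main result (Theorem 5.1; we refer throughout to the arXiv version) gives infinitely many fold (LP) curves shaped like horns, period-doubling (PD) curves that follow them, and secondary homoclinic curves shaped like parabolas. They leave three matters open. First, their derivation uses a $C^1$ linearization, so non-degeneracy of the bifurcations is not checked, and its extension to $N>4$ calls for gap conditions. Second, near the tip of a horn the PD curve may form a loop (a \emph{spring area}) or not (a \emph{saddle area}) \cite{Mira}, and no criterion is given. Third, in a truncated model they find numerically generalized period-doubling (GPD) points, Neimark--Sacker (NS) curves, strong resonances R1--R4 and fold-flip (LPPD) points. They expect these in generic systems, and ask for a proof that GPD points and strong resonances form infinite sequences, at least in the model.

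We address all three matters, for every $N\ge4$ and every dimension of the unstable manifold. The precise statements are Theorems \ref{main} and \ref{sharp}. In outline:
\begin{enumerate}
\item We list all non-hyperbolic one-round cycles and all two-round homoclinic orbits. Each horn has exactly one cusp, which is generic.
\item An explicit sign $\varsigma$ separates saddle areas, with no GPD point, from spring areas, with exactly two.
\item For $\nu<1/2$ and positive discriminant $\Delta$, each horn carries exactly two NS arcs, running from R1 through R4 and R3 to R2. For $\nu\ne1/3$ we prove that these bifurcations are non-degenerate.
\item For $\nu<1/2$ and $\Delta<0$, the resonances are absent on one-round cycles but present on two-round cycles. For $\nu>1/2$ they are absent on all cycles. So the expectation of \cite{KKM} about resonances is right below $\nu=1/2$ and wrong above it.
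\item The threshold for stable cycles is $\nu=1/3$. For an ordinary saddle-focus it is $\nu=1/2$ \cite{OS}.
\end{enumerate}

Several of our tools are classical. We use Shilnikov's boundary value problem \cite{SSTC,Deng}, asymptotic integration in the manner of Levinson \cite{Lev}, and a reduction to return times as in Lin's method \cite{Lin}; see \cite{SS} for a related treatment of linearized problems. The volume obstructions of Section \ref{s:many} follow Turaev's idea of effective dimension \cite{Tur}. The two cubic maps behind saddle and spring areas are known from cubic homoclinic tangencies \cite{GSV}. The H\'enon-like and Mira maps of Section \ref{s:centre} are known from degenerate quadratic tangencies \cite{Tat,GGT,GKM}. Ovsyannikov \cite{Ovs} has studied saddle to saddle-focus transitions for tangencies of diffeomorphisms; that work does not cover the flow problem considered here.

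In Section \ref{s:der} we state the assumptions and derive a scalar equation for cycles, together with their characteristic equation. Section \ref{s:scalar} treats the LP, PD and secondary homoclinic curves. Section \ref{s:two} treats cycles with two multipliers on the unit circle. The main theorems are collected in Section \ref{s:main}, and Section \ref{s:model} applies them to the model of \cite{KKM}.

\section{Derivation of the bifurcation equations}\label{s:der}

\subsection{Assumptions}

\begin{itemize}
\item[\bf(A.1)] At $\alpha=0$ the origin is a hyperbolic equilibrium with simple leading eigenvalues. The stable ones are a real eigenvalue and a complex pair, the unstable one is real, and $\nu<1$.
\item[\bf(A.2)] At $\alpha=0$ there is a homoclinic orbit $\Gamma_0$, along which the tangent spaces of $W^s$ and $W^u$ share only the direction of the flow.
\end{itemize}
We keep the equilibrium at the origin and scale time so that the four eigenvalues continue as
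\[
\lambda_{1,2}=-\gamma\pm i,\qquad \lambda_3=-\gamma-\mu_1,\qquad \lambda_4=\beta .
\]
Thus $\nu=\gamma/\beta$ at $\alpha=0$, and $\mu_1>0$ is the saddle-focus side. We take the linear part $A(\alpha)$ block diagonal, using complex conjugate coordinates for $\lambda_{1,2}$ when we write matrix entries. Let $A_{uu}$ be the non-leading unstable block, $U$ its index set, and $k=|U|=\dim W^u-1$. Let $\mu_2$ be the splitting function of $\Gamma_0$, defined in Section \ref{s:cross}.
\begin{itemize}
\item[\bf(A.3)] The map $\alpha\mapsto\mu=(\mu_1,\mu_2)$ is regular at $\alpha=0$.
\end{itemize}

The variational equation along $\Gamma_0$ has fundamental matrices $V_\pm$ with $V_\pm(t)e^{-At}\to I$ as $t\to\pm\infty$; they are constructed below. Put $S=V_+^{-1}V_-$. For $J\subset\{1,2,3\}$ let $\sigma_J$ be the principal minor of $S$ on $J\cup\{4\}\cup U$, divided by $\det S_{UU}$. An empty determinant equals $1$. Changing $V_\pm$ only adds to a row or column of $S$ multiples of rows or columns that belong to eigenvalues with larger real part. Hence these minors are well defined. Moreover $\sigma_2=\bar\sigma_1$ and $\sigma_{23}=\bar\sigma_{13}$, while $\sigma_3,\sigma_{12},\sigma_{123}$ are real.
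\begin{itemize}
\item[\bf(A.4)] $\det S_{UU}\neq0$ and $\sigma_1\sigma_3\ne0$.
\end{itemize}
This excludes orbit and inclination flips. For $N=4$, (A.1)--(A.4) are the standing assumptions of \cite{KKM}, and $\sigma_3>0$ means that the homoclinic orbits on the saddle side are untwisted. Define $R>0$, $\vartheta$, $b$, $q_*$ and $\Delta$ by
\begin{equation}\label{const}
\begin{gathered}
Re^{i\vartheta}=-2\sigma_2/\sigma_3,\qquad b=\sigma_{13}Re^{i\vartheta},\\
q_*(\theta)=\sigma_{12}+\re b+\re(be^{2i\theta}),\qquad
\Delta=|b|^2-(\sigma_{12}+\re b)^2 .
\end{gathered}
\end{equation}
If $\nu=1/2$, put also $s_*(\theta)=(R\cos\theta)^{-a}q_*(\theta)$ for $|\theta|<\pi/2$, where $a=\partial_{\mu_1}(\beta-2\gamma)$ at $\mu=0$. The last genericity condition is void when $\nu>1/2$.
\begin{itemize}
\item[\bf(A.5)] If $\nu\le1/2$, then $\sigma_{123}\,\Delta\,q_*(0)\,q_*(\pi/2)\ne0$. If $\nu=1/2$, then also $s_*(0)\neq\pm1$.
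\end{itemize}
The sign that will separate saddle areas from spring areas is
\begin{equation}\label{sign}
\varsigma=\begin{cases}
\sign\sigma_3,&\nu>1/2,\\
\sign\big(\sigma_3(1+s_*(0))\big),&\nu=1/2,\\
\sign\big(\sigma_3q_*(0)\big),&\nu<1/2.
\end{cases}
\end{equation}

We work in a square $|\mu_1|,|\mu_2|<\delta$, with a large time $T$. The symbol $O[a]$ denotes a smooth function such that it and each of its partial derivatives are $O(e^{-(a-C\delta)T})$, with $C$ independent of $\delta$. The symbol $\cE$ denotes $O[\eta]$ for some $\eta>0$ independent of $\delta$. These classes absorb powers of $T$ and of $e^{\pm\mu_1T}$. We first choose $\delta$ small, and then $T$ large.

\subsection{The passage near the equilibrium}

Straighten the local stable and unstable manifolds. With $z=(x,y)$ the system becomes
\[
\dot x=\mathcal A_s(z,\alpha)x,\qquad \dot y=\mathcal A_u(z,\alpha)y ,
\]
and $A=A_s\oplus A_u$. The next lemma takes the place of a smooth linearization.

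\begin{lemma}\label{pass}
Let $\mathcal B(z,\alpha)$ be a smooth square matrix and $B(\alpha)=\mathcal B(0,\alpha)$. There is $\eta>0$ such that, for small $\xi,\zeta,\alpha$ and all large $T$, there is a unique small solution $z(t)$ with $x(0)=\xi$, $y(T)=\zeta$, and there is a solution of
\[
\dot P=\mathcal B(z(t),\alpha)P-PB,\qquad \|P(t)-I\|\le\tfrac12e^{-\eta\min(t,T-t)},
\]
with the following property. The values of $z$ and $P$ at $t=0$ and $t=T$ are smooth in $(T,\xi,\zeta,\alpha)$, and they converge with all derivatives as $T\to\infty$, at the rate $e^{-\eta T/2}$. The transition matrix of $\dot u=\mathcal Bu$ over $[0,T]$ is $P(T)e^{BT}P(0)^{-1}$.
\end{lemma}

\begin{proof}
Put $Z=(z,\epsilon(P-I))$. Then $\dot Z=LZ+\mathcal R(Z,\alpha)$, where $L$ is the direct sum of $A(0)$ and the commutator with $B(0)$, and $\mathcal R(0,\alpha)=0$. By taking $\epsilon$ small, and then $(Z,\alpha)$ small, we make $\mathcal R_Z$ as small as we wish.

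Let $\pi_-,\pi_0,\pi_+$ be the stable, centre and unstable projections of $L$. Let $2\eta$ be less than the modulus of every non-zero real part in its spectrum. Put $\|Z\|_a=\sup e^{a\min(t,T-t)}|Z(t)|$ and
\[
(\mathcal Gg)(t)=\int_0^te^{L(t-s)}\pi_-g\,ds+\int_{T/2}^te^{L(t-s)}\pi_0g\,ds+\int_T^te^{L(t-s)}\pi_+g\,ds .
\]
This operator is bounded in $\|\cdot\|_\eta$ and in $\|\cdot\|_{2\eta}$, uniformly in $T$. For the outer integrals this holds because $\min(t,T-t)$ is $1$-Lipschitz. In the middle integral $\min(s,T-s)=\min(t,T-t)+|t-s|$, and $e^{Lt}\pi_0$ grows at most polynomially.

Let $\varrho$ be a fixed even smooth bump of integral $1$, translated so that it is centred at $T/2$. For small $T'$ consider
\[
Z=\big(e^{A_s(0)t}\xi,\ e^{A_u(0)(t-T)}\zeta,\ 0\big)+\mathcal G\big[\mathcal R+T'\varrho\,(LZ+\mathcal R)\big].
\]
The right side is a contraction of a small $\|\cdot\|_{2\eta}$-ball. Its derivatives of every order are bounded uniformly in $T$, since the weight is at least $1$ and $\mathcal R(0,\alpha)=0$. So the fixed point has norm $O(|\xi|+|\zeta|)$, and its derivatives in $(T',\xi,\zeta,\alpha)$ are uniformly bounded. For $T'=0$ it is the required solution. The $z$-equation alone is also a contraction in the supremum norm, which gives uniqueness of $z$.

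The time change $t\mapsto t+T'\int_0^t\varrho$ maps $[0,T]$ onto $[0,T+T']$ and midpoint to midpoint. It therefore turns the fixed point into the solution for the length $T+T'$. Thus $\partial_T=\partial_{T'}$ on the end values.

Finally, $Z'=\partial_{T'}Z$ solves $Z'=\mathcal G[CZ']+\mathcal G[\varrho\,(LZ+\mathcal R)]$, where the matrix $C(t)$ is small and has bounded parameter derivatives. The forcing is supported near $T/2$, so it and its parameter derivatives have $\|\cdot\|_\eta$-norm $O(e^{-\eta T/2})$. The same then holds for $Z'$. Integration in $T$ completes the proof.
\end{proof}

\subsection{Cross-sections and the scalar equation}\label{s:cross}

Choose points $\Gamma_0(0)\in W^s_{loc}$ and $\Gamma_0(-t_0)\in W^u_{loc}$ close to the origin. Through them take cross-sections $\Sigma_s$ and $\Sigma_u$, given by one affine condition on $x$ and on $y$, respectively. From now on $T$ is the duration of a local passage plus $t_0$. A passage from $(\xi,Y)\in\Sigma_s$ to $(X,\zeta)\in\Sigma_u$ is determined by $T$ and $v=(\xi,\zeta)$. Lemma \ref{pass}, applied to $\mathcal A_s$ and $\mathcal A_u$, gives
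\begin{equation}\label{XY}
X=O[\gamma],\qquad Y=e^{-\beta T}\big(Y_0(v,\alpha)+\cE\big).
\end{equation}

For the global map $\Pi_{glob}:(X,\zeta)\mapsto(\xi',Y')$, assumption (A.2) says that $\partial Y'/\partial\zeta$ is injective. So all but one of the equations for $Y'$ can be solved for $\zeta$. The graph of $\Pi_{glob}$ then takes the form $\xi'=H_1(X,Y')$, $\zeta=H_2(X,Y')$, $h(X,Y')=0$ with $h$ scalar; we suppress the parameters. Define $\mu_2=h(0,0)$. Orbits in a small neighbourhood $\cU$ of $\Gamma_0\cup\{0\}$ are described by
\begin{equation}\label{seq}
\xi_j=H_1(X_{j-1},Y_j),\qquad \zeta_j=H_2(X_j,Y_{j+1}),\qquad h(X_j,Y_{j+1})=0,
\end{equation}
where $X_j,Y_j$ are evaluated at $(T_j,v_j)$. We write $\Pi$ for the return map on $\Sigma_s$. A cycle is \emph{primary} if it makes one round, and a homoclinic orbit is \emph{secondary} if it makes two.

Take sequences of period two, with $|T_1-T_2|\le4\pi$. The first two equations of \eqref{seq} give $v_j=v^0(\mu)+O[\gamma]$ by contraction, where $v^0=(H_1,H_2)(0,0)$. There remain $\tilde E(T_1,T_2)=\tilde E(T_2,T_1)=0$, with $\tilde E=h(X_1,Y_2)=\mu_2+O[\gamma]$. In particular the primary cycles form a surface
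\[
\mu_2=m(T,\mu_1)=O[\gamma],
\]
and $\tilde E(T,T)=(1+O[\gamma])(\mu_2-m)$. Put $\kappa=\min(\gamma,\beta-\gamma)>0$. By \eqref{XY} we have $\partial_{T_2}\tilde E=O[\gamma+\kappa]$. Dividing by the factor $1+O[\gamma]$, we replace $\tilde E$ by
\begin{equation}\label{E}
E(T_1,T_2)=\mu_2-m(T_1,\mu_1)+(T_2-T_1)\Psi(T_1,T_2,\mu),\qquad \Psi=O[\gamma+\kappa].
\end{equation}

\subsection{The characteristic equation}\label{s:char}

Now apply Lemma \ref{pass} to $\mathcal B=f_z$. Let $P_{in},P_{out}$ be the end values of $P$ for a primary cycle, and $\Phi_{glob}$ the transition matrix along its global part. The monodromy matrix is conjugate to
\begin{equation}\label{mon}
\big(P_{in}^{-1}\Phi_{glob}P_{out}e^{-At_0}\big)\,e^{AT}=\big(S(\mu_1)+\cE\big)e^{AT}.
\end{equation}
For $\mu_1=0$ and $T\to\infty$, the function $P$ converges near the two ends of the passage to solutions $P_\pm(t)$ along $\Gamma_0$, and these tend to $I$ as $t\to\pm\infty$. So we may take $V_\pm=P_\pm e^{At}$, and then $S(0)=S$.

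Below, $\beta,\gamma,\sigma_J,R,\vartheta,b$ are smooth functions of $\mu_1$, taken at $\mu_2=0$. Replacing $\mu_2=m$ by $0$ changes the exponentials only by factors $1+\cE$. The quantities $\nu,q_*,s_*,\Delta$ always refer to $\mu=0$. Put
\[
\rho=e^{-\mu_1T}/R,\qquad \theta=T-\vartheta-2\pi n,\qquad w=\rho e^{i\theta},
\]
where $n$ is a large integer, and
\begin{equation}\label{pq}
\begin{aligned}
p&=2\re(\sigma_1e^{iT})+\sigma_3e^{-\mu_1T}=\sigma_3R\,(\rho-\cos\theta),\\
q&=\sigma_{12}+2e^{-\mu_1T}\re(\sigma_{13}e^{iT})=\sigma_{12}+2\re(bw).
\end{aligned}
\end{equation}
In the $w$-plane, $p$ vanishes on the circle with diameter $[0,1]$, and $q$ is an affine function. At $\mu_1=0$ the restriction of $q$ to the circle is $q_*$. Thus $\Delta>0$ means that the line $q=0$ cuts the circle twice.

Let $e_j$ be the trace of the $j$-th exterior power of \eqref{mon}, and let $\cD=\det S_{UU}\det e^{A_{uu}T}$. Keeping the dominant exponentials in $\wedge^je^{AT}$, we get
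\begin{gather*}
e_k=\cD(1+\cE),\qquad e_{k+2}=\cD e^{(\beta-\gamma)T}(p+\cE),\qquad e_{k+3}=\cD e^{(\beta-2\gamma)T}(q+\cE),\\
e_{k+4}=\cD e^{(\beta-3\gamma)T}(\sigma_{123}R\rho+\cE).
\end{gather*}
Also $e_j=\cD\,O[\beta]$ for $j<k$, and $e_j=\cD\,O[4\gamma-\beta]$ for $j>k+4$.

The corresponding traces $\hat e_j$ for $D\Pi$ satisfy $e_j=\hat e_j+\hat e_{j-1}$, because of the trivial multiplier. We use $\hat e_j=e_j-e_{j-1}+\cdots$ for $j\le k$, and $\hat e_j=e_{j+1}-e_{j+2}+\cdots$ for $j>k$. In this way $e_{k+1}$ is never needed. Dividing $\det(\lambda-D\Pi)$ by $(-1)^k\hat e_k\lambda^{N-k-2}$, we find that the non-trivial multipliers are the zeros of the Laurent polynomial
\begin{equation}\label{chi}
\chi(\lambda)=\lambda-\tau+\frac s\lambda-\frac d{\lambda^2}+\sum_{j\ge2}O[\beta]\lambda^j+\sum_{j\ge3}O[4\gamma-\beta]\lambda^{-j},
\end{equation}
where
\begin{equation}\label{tsd}
\tau=e^{(\beta-\gamma)T}(p+\cE),\quad s=e^{(\beta-2\gamma)T}(q+\cE),\quad d=e^{(\beta-3\gamma)T}(\sigma_{123}R\rho+\cE).
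\end{equation}
Each coefficient is known up to an error that is small on its own scale. This is why the size of the spectral gaps will play no role.

\subsection{Matching the two equations}

Linearize \eqref{seq} at a primary cycle, on variations of $(v_j,T_j)$ proportional to $\lambda^j$. This gives a matrix
\[
\sM(\lambda)=\begin{pmatrix}\sM_{11}&\sM_{12}\\ \sM_{21}&\sM_{22}\end{pmatrix}
=\begin{pmatrix}I&0\\0&0\end{pmatrix}+\lambda^{-1}O[\gamma]+O[\gamma]+\lambda O[\beta],
\]
whose last row comes from $h$ and whose last column belongs to $T$. Let $\ell=\det\sM/\det\sM_{11}$ be the Schur complement. Then $(\partial_{T_1}\pm\partial_{T_2})\tilde E=\ell(\pm1)$ at the cycle.

Let $\Phi$ be the transition matrix of the local passage, and let $\mathcal J=\det\partial Y/\partial(\zeta,T)$. Differentiate the condition that the orbit of $(\xi,Y)$ ends at $y=\zeta$. We find that $\Phi_{yy}Y_\zeta$ is the inclusion of the hyperplane in which $\zeta$ varies, and that $\Phi_{yy}Y_T=-\dot y$. Since $\Sigma_u$ is transverse to the flow, $|\mathcal J\det\Phi_{yy}|$ is bounded below. In particular $(v,T)$ are local coordinates on $\Sigma_s$. Lemma \ref{pass} gives $|\det\Phi_{yy}|\le C|\cD|e^{\beta T}$, and so $|\mathcal J\hat e_k|\ge C^{-1}e^{-\beta T}$.

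Equations \eqref{seq} are regular defining equations for the graph of $\Pi_{glob}$, with the $N-k-2$ equations for $\xi$ shifted by one step. Hence $\det\sM$ equals $\mathcal J\lambda^{-(N-k-2)}\det(\lambda-D\Pi)$ times a factor that is independent of $\lambda$ and bounded away from zero. That is, $\det\sM=\Lambda\chi$ with $|\Lambda|\ge C^{-1}e^{-\beta T}$. Comparing the coefficients of $\lambda^1$ gives
\[
\Lambda=h_YY_T+O[\beta+\gamma]=-\beta e^{-\beta T}\big(h_Y(0,0)Y_0(v^0)+\cE\big).
\]
So $h_Y(0,0)Y_0(v^0)\ne0$. We rescale $h$, and with it $\mu_2$, to make this quantity $-1$. Then
\begin{equation}\label{ell}
\ell(\lambda)=\Lambda\chi(\lambda)(1+O[\gamma])\quad\text{for }\tfrac12\le|\lambda|\le2,\qquad \Lambda=\beta e^{-\beta T}(1+\cE).
\end{equation}

Up to factors $1+O[\gamma]$, we have $m_T=-\ell(1)$ and $2\Psi=\ell(1)-\ell(-1)$ at a primary cycle. Inserting \eqref{chi}--\eqref{ell}, and integrating $m_T$ from $T=\infty$, we obtain the following.

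\begin{lemma}\label{scalar}
With $K=\beta\sigma_3R$,
\begin{align}
m_T&=Ke^{-\gamma T}(\rho-\cos\theta+\cE),\label{mT}\\
m&=-Ke^{-\gamma T}\Big(\frac\rho{\gamma+\mu_1}+\frac{\sin\theta-\gamma\cos\theta}{1+\gamma^2}+\cE\Big).\label{m}
\end{align}
A primary cycle has a non-trivial multiplier $1$ exactly when $m_T=0$, and a multiplier $-1$ exactly when $m_T+2\Psi=0$. In either case
\begin{equation}\label{Psi}
\Psi=\beta e^{-\beta T}(1+\cE)+\beta e^{-2\gamma T}(q+\cE).
\end{equation}
\end{lemma}

\section{Analysis of the scalar equation}\label{s:scalar}

\subsection{A family of arcs}

Cut the $(T,\mu_1)$-strip into \emph{boxes} $|\theta|\le\pi$, $|\mu_1|<\delta$, indexed by $n$. We often use the \emph{scaled variables} $(\theta,\hat\mu)$, with $\hat\mu=2\pi n\mu_1$. On compact sets of these variables, as $n\to\infty$, we have $\rho\to e^{-\hat\mu}/R(0)$, all coefficients tend to their values at $\mu=0$, and $\cE\to0$. The convergence holds with all derivatives, at the rate $O(1/n)$.

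\begin{lemma}\label{arc}
Let $F=\rho-\cos\theta+\cE$. In the $n$-th box, for large $n$, the set $F=0$ is one regular arc. It consists of two graphs $T^-(\mu_1)<T^+(\mu_1)$ over an interval $(\mu_1^n,\delta)$, joined at a \emph{tip}, which is the only point of the arc where $F_T=0$. At the tip $F_{TT}>0$, $F_{\mu_1}<0$, $\theta=O(1/n)$, and
\[
\mu_1^n=-\frac{\ln R(0)}{2\pi n}+O(n^{-2}).
\]
\end{lemma}

\begin{proof}
At a zero of $F$ we have $\rho<2$ and $|\theta|<2$. For fixed $\mu_1$, the function $\rho$ varies over the box by a factor of at most $e^{2\pi\delta}$. So it suffices to consider the interval of $\mu_1$ on which $\rho\le3$ at $\theta=0$. There $F_T$ and $F_{TT}$ differ from $\sin\theta$ and $\cos\theta$ by $O(\delta)+\cE$. Hence on $[-2,2]$ the function $F$ decreases to a non-degenerate minimum near $\theta=0$ and then increases, and it is positive at both ends.

The minimum value is positive at the left end of the $\mu_1$-interval and negative near $\mu_1=\delta$. Wherever it vanishes, $\rho$ is close to $1$ and its derivative is $-T\rho+O(1)<0$. So it vanishes exactly once. The position of the tip follows from the implicit function theorem in the scaled variables.
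\end{proof}

The scaled limit also shows that, along the arc and near the tip, $|F_T|$ is comparable to $|T-T_{tip}|$ and $n|\mu_1-\mu_1^n|$ is comparable to $|T-T_{tip}|^2$. On the rest of the arc $|F_T|$ is bounded below.

\subsection{Fold curves and their cusps}

By \eqref{mT} and Lemma \ref{arc}, the equation $m_T=0$ defines one arc in each box. Call its image in the $\mu$-plane $LP_n$. Away from the tip $m_{TT}\neq0$. At the tip
\begin{equation}\label{cusp}
m_{TT}=0,\qquad m_{TTT}=Ke^{-\gamma T}(1+o(1)),\qquad m_{T\mu_1}=-KTe^{-\gamma T}(1+o(1)).
\end{equation}
So the equation $\mu_2=m(T,\mu_1)$ has a generic cusp at the tip and generic folds elsewhere on the arc. Since $m$ is strictly monotone between $T^-$ and $T^+$, the two branches of $LP_n$ meet only at the cusp.

\subsection{Period-doubling curves}\label{s:PD}

Apply Lemma \ref{arc} to $F=e^{\gamma T}(m_T+2\Psi)/K$, with $\Psi$ evaluated on the surface of primary cycles. Call the image of the arc $PD_n$.

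To study degeneracy, put $T_{1,2}=T\pm t$ and write $E=E^++tE^-$, where $E^\pm$ are smooth in $T$, $r=t^2$ and $\mu$. Fixed points of $\Pi^2$ solve $E^+=tE^-=0$. Consider a point of $PD_n$ with $m_T\ne0$. There $E^+_T=-m_T\neq0$, so $E^+=0$ can be solved for $T$. The remaining equation is
\begin{equation}\label{W}
t^3\,W/E^+_T+O(t^5)=0,\qquad W=E^+_TE^-_r-E^+_rE^-_T .
\end{equation}
We shall count the zeros of $W$ and the double points of $PD_n$.

\emph{Near the cusp.} Let the subscript $c$ denote values at the cusp of $LP_n$. By \eqref{Psi} and (A.5), $|\Psi_c|$ is comparable to $e^{-(\gamma+\kappa)T_c}$. By \eqref{cusp}, the sign of $\Psi m_{TTT}$ at the cusp is the number $\varsigma$ of \eqref{sign}. Set
\[
\varepsilon^2=\Big|\frac{6\Psi}{m_{TTT}}\Big|_c,\qquad T_j=T_c+\varepsilon u_j,\qquad
M_1=\frac{m(T_c,\mu_1)-\mu_2}{\varepsilon\Psi_c},\qquad M_2=1+\frac{m_T(T_c,\mu_1)}{\Psi_c}.
\]
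By \eqref{cusp}, $(M_1,M_2)$ are regular parameters. They cover any given bounded set when $n$ is large, and on such a set $\mu-\mu_c=O(\varepsilon^2/n)$. Hence $\Psi/\Psi_c-1$, $\varepsilon m_{TT}(T_c,\mu_1)/\Psi_c$ and $\varepsilon^3m_{TTTT}/\Psi_c$ are all $O[\kappa/2]$. Taylor expansion of \eqref{E} now gives
\begin{equation}\label{cubic}
-E/(\varepsilon\Psi_c)\longrightarrow M_1+M_2u_1+\varsigma u_1^3-u_2,
\end{equation}
with all derivatives, on bounded sets.

For the limit, with $u_{1,2}=u\pm t$,
\[
E^+=M_1+(M_2-1)u+\varsigma(u^3+3ur),\qquad E^-=M_2+1+\varsigma(3u^2+r).
\]
Its cusp is at $M=(0,1)$. Its PD curve is
\[
M=\big(2u+2\varsigma u^3,\ -1-3\varsigma u^2\big),\qquad\text{and on it}\quad W=-2\varsigma-18u^2 .
\]
For $\varsigma=1$ this curve is a graph over $M_1$, and $W\ne0$. For $\varsigma=-1$ it has one transverse double point, at $u=\pm1$. The loop surrounds the cusp, and $W$ has simple zeros at $u=\pm1/3$. On $E^-=0$ we have $E^+=M_1-(2M_2+4)u-8\varsigma u^3$, whose second derivative does not vanish at $u=\pm1/3$. So the curves $E^\pm=0$ in the $(u,r)$-plane have quadratic contact there, and the coefficient of $t^5$ in \eqref{W} is non-zero.

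All these properties persist for large $n$. So does the extremum of $M_2$ at $u=0$. Since $M_2$ depends on $\mu_1$ only, this extremum is the tip of the PD arc.

\emph{Away from the cusp.} We show that all zeros of $W$ and all double points lie in a bounded part of the rescaled region. By \eqref{E}, up to terms $O[\gamma+\kappa]$,
\[
E^+_r=-\tfrac12m_{TT},\qquad E^-_T=-m_{TT},\qquad E^-_r=-\tfrac16m_{TTT}.
\]
On the PD arc we also have $E_T^+=2\Psi$, $m_{TTT}=O(e^{-\gamma T})$ and $KF_T=e^{\gamma T}m_{TT}+O[\kappa]$. So $W=0$ implies
\[
|F_T|\le C|e^{\gamma T}\Psi|^{1/2}+O[\kappa].
\]
The right side is exponentially small, so the point is near the tip. There \eqref{Psi} gives $|e^{\gamma T}\Psi|\le C\varepsilon^2$. The same inequality then gives $|T-T_{tip}|\le C\varepsilon$.

At a double point $m(T^-,\mu_1)=m(T^+,\mu_1)$, that is,
\[
K\int_{T^-}^{T^+}e^{-\gamma T}F\,dT=2\int_{T^-}^{T^+}\Psi\,dT .
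\]
Put $l=T^+-T^-$. By the shape of $F$ found in Lemma \ref{arc}, the left side has modulus at least $C^{-1}e^{-\gamma T^+}l^3$. So $l^2\le C\max|e^{\gamma T}\Psi|$. Again $l$ is exponentially small and both points are near the tip. By \eqref{Psi} at the end points and $\Psi_T=O[\gamma+\kappa]$, the maximum is at most $C\varepsilon^2$. Hence $l\le C\varepsilon$.

In both cases $n|\mu_1-\mu_1^n|\le C\varepsilon^2$. So $u$, $M_1$ and $M_2$ are bounded, and the count made with \eqref{cubic} is complete.

\subsection{Secondary homoclinic orbits}

A secondary homoclinic orbit has one finite local passage. It is given by
\[
\xi=H_1(0,Y),\qquad \zeta=H_2(X,0),\qquad h(0,Y)=0,\qquad h(X,0)=0 .
\]
Again $v=v^0+O[\gamma]$. With our normalization of $h$, the third equation reads $\mu_2=e^{-\beta T}(1+\cE)$. The left side of the fourth differs from $\tilde E(T,T)$ by $O[\gamma+\kappa]$, so that equation reads $m=O[\gamma+\kappa]$. By \eqref{m} this is
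\[
\rho-\frac{\gamma+\mu_1}{\sqrt{1+\gamma^2}}\cos\big(\theta+\arctan\gamma^{-1}\big)+\cE=0 .
\]
Lemma \ref{arc} applies, with a shifted phase and with $R$ replaced by $R(\gamma+\mu_1)/\sqrt{1+\gamma^2}$. Since $\partial_T\mu_2<0$, the arcs map diffeomorphically onto disjoint curves $Hom_n^{(2)}$ in the $\mu$-plane.

\subsection{Summary for the scalar equation}

We have proved the following.

\begin{lemma}\label{sum3}
For large $n$, the curve $LP_n$ consists of two disjoint branches of generic folds of the scalar equation, joined at a generic cusp. The curve $PD_n$ is immersed. If $\varsigma=1$, it has no double point and $W\neq0$ on it. If $\varsigma=-1$, it has exactly one double point, and its loop surrounds the cusp. In that case $W$ has exactly two zeros, both simple and on the loop, and at these the quintic term of \eqref{W} is non-zero. The curve $Hom_n^{(2)}$ has exactly one turning point with respect to $\mu_1$, which is quadratic.
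\end{lemma}

\section{Analysis of cycles with two critical multipliers}\label{s:two}

A multiplier is \emph{critical} if it is non-trivial and has modulus one. We count with multiplicity.

\subsection{Primary cycles}\label{s:prim}

A cycle has at least two critical multipliers exactly when $\chi$ is divisible by $\lambda^2-a_1\lambda+a_2$, with $(a_1,a_2)=(2c,1)$ and $|c|\le1$, or with $(a_1,a_2)=(0,-1)$. Let $(a_1,a_2)$ vary near this compact set. Modulo the quadratic, every power of $\lambda$ is a combination of $1$ and $\lambda^{-1}$ with smooth coefficients. So divisibility amounts to two equations
\begin{equation}\label{div}
\tau=a_1+O[\beta]+O[3\gamma-\beta],\qquad s=a_2+O[\beta]+O[3\gamma-\beta].
\end{equation}

If $\nu>1/2$, then $s=\cE$ and there is no solution.

If $\nu=1/2$, the system converges in the scaled variables to one equivalent to $\rho=\cos\theta$, $s_*(\theta)=a_2$. Every simple root continues to a solution for large $n$. By (A.5) there is no solution near the tips.

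If $\nu<1/2$, the system is $p+\cE=0$, $q+\cE=0$. It forces $\rho=\cos\theta+\cE$, hence $|\theta|\le\pi/2+o(1)$, and $q_*(\theta)=O(\delta)+\cE$. For $\Delta<0$ this is impossible. For $\Delta>0$, the function $q_*$ has exactly two zeros $\theta_1^*,\theta_2^*$ in $[-\pi/2,\pi/2]$. They are simple, and by (A.5) they differ from $0$ and $\pm\pi/2$. So all solutions lie in a compact set of the scaled variables. The implicit function theorem gives exactly two in each box. They are smooth in $(a_1,a_2)$, and
\begin{equation}\label{NSpos}
\theta=\theta_i^*+O(1/n),\qquad \mu_1=-\frac{\ln(R(0)\cos\theta_i^*)}{2\pi n}+O(n^{-2}),\qquad i=1,2 .
\end{equation}
The solutions for $(2c,1)$, $|c|\le1$, form two arcs $NS_{n,i}$. Those for $(0,-1)$ are two LPPD points.

At these solutions $|d|$ is comparable to $e^{(\beta-3\gamma)T}$. Write $\chi=(\lambda-a_1+a_2/\lambda)\,\omega(\lambda)$. Compute the non-negative powers in $\omega$ from the top of \eqref{chi}, and the negative powers from the bottom. This gives
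\begin{equation}\label{cof}
\omega(\lambda)=1-\frac d{a_2\lambda}+(1+|d|)O[\gamma],\qquad \tfrac12\le|\lambda|\le2 .
\end{equation}
If $\nu\ne1/3$, then $|d|$ tends to $0$ or to $\infty$, so there is no third critical multiplier. The sum and the product of the two critical multipliers then extend to smooth functions on the surface of primary cycles. The solution map $(a_1,a_2)\mapsto(T,\mu_1)$ is a right inverse of this pair of functions. Hence they are local coordinates on the surface, which is the transversality condition for all these bifurcations.

\subsection{The map on the centre manifold}\label{s:centre}

Let $\nu<1/2$, $\nu\ne1/3$ and $\Delta>0$, and fix a cycle on $NS_{n,i}$. All estimates below are for $n\to\infty$, uniformly in $c\in[-1,1]$. By \eqref{mT} and \eqref{NSpos},
\[
m_{TT}=Ke^{-\gamma T}(\sin\theta_i^*+o(1)),\qquad \sin\theta_i^*\neq0 .
\]

Let $\Pi_c$ be the restriction of $\Pi$ to a $C^4$ local centre manifold of the fixed point. Let $\fm$ be the algebra of $3$-jets of functions on this surface that vanish at the fixed point, and put $\cK\psi=\psi\circ\Pi_c$. The eigenvalues of $\cK$ on $\fm$ have modulus one. So functions holomorphic on $\frac12\le|\lambda|\le2$ can be applied to $\cK$.

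Let $\tilde v$ and $t$ be the jets of the deviations of $v$ and $T$ from their values on the cycle. Taylor expansion of \eqref{seq} gives $\sM(\cK)(\tilde v,t)=(\mathcal N_1,\mathcal N_2)$. Here $\mathcal N_1,\mathcal N_2$ consist of quadratic and cubic monomials in $\cK^j\tilde v$ and $\cK^jt$, $|j|\le1$, with coefficients $O[\gamma]$. In $\mathcal N_2$, shifted variables enter only through $Y_{j+1}$, so monomials that contain them have coefficients $O[\beta]$. Differentiating $h=0$ twice along the surface of primary cycles shows that $t^2$ has the coefficient $\frac12m_{TT}+O[2\gamma]$ in $\mathcal N_2$. Elimination gives
\begin{equation}\label{elim}
\tilde v=\sM_{11}^{-1}(\mathcal N_1-\sM_{12}t),\qquad
\ell(\cK)t=\mathcal N_2-\sM_{21}\sM_{11}^{-1}\mathcal N_1,
\end{equation}
with all blocks evaluated at $\cK$.

By the first equation, the linear parts of the components of $\tilde v$ lie in the span of those of the $\cK^jt$. Since $(\tilde v,t)$ embeds the surface, the linear part of $t$ is a cyclic vector for $\cK$. Thus $\cK^{-1}t$ and $t$ are coordinates, and for $c=\pm1$ the linear part of $\Pi_c$ is a Jordan block. Put $t=\varepsilon u_0$ and $u_j=\cK^ju_0$, where now
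\[
\varepsilon=2\Lambda/m_{TT}\quad(\nu>1/3),\qquad \varepsilon=-2\Lambda d/m_{TT}\quad(\nu<1/3).
\]
In both cases $\varepsilon=O[\gamma]$, because $\beta>2\gamma$. In the coordinates $(u_{-1},u_0)$ the map is
\begin{equation}\label{plane}
\Pi_c:(u_{-1},u_0)\mapsto(u_0,u_1),\qquad u_1=2cu_0-u_{-1}+\varphi,\qquad\varphi\in\fm^2 .
\end{equation}
Write the right side of the second equation of \eqref{elim} as $\frac12m_{TT}\varepsilon^2(u_0^2+\mathcal R)$. By \eqref{ell} and \eqref{cof}, that equation becomes
\begin{equation}\label{Om}
\varphi=\Omega(\cK)(u_0^2+\mathcal R),\qquad
\Omega(\lambda)=\begin{cases}1+d/\lambda+O(d^2)+O[\gamma],&\nu>1/3,\\ \lambda+o(1),&\nu<1/3.\end{cases}
\end{equation}

We measure jets by their coefficients in $(u_{-1},u_0)$, and estimate $\mathcal R$ in two steps. On any quotient on which $\cK$ is bounded, its resolvent on $|\lambda|=\frac12$ and $|\lambda|=2$ is bounded by Cramer's rule. The functional calculus is then uniformly bounded there.

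First, on $\fm/\fm^2$ and $\fm^2/\fm^3$ the operator $\cK$ depends only on $c$. So the linear parts of the $\cK^j\tilde v$ are $\varepsilon O[\gamma]$. The description of $\mathcal N_1,\mathcal N_2$ then shows that the quadratic part of $\mathcal R$ is $O[\gamma]$. By \eqref{Om}, the quadratic part of $\varphi$ is bounded.

Second, it follows that $\cK$ is bounded on $\fm/\fm^3$ and on $\fm^2$, where it depends only on the $2$-jet of $\Pi_c$. So the $2$-jets of the $\cK^j\tilde v$ are $\varepsilon O[\gamma]$, and those of the $u_j$ are bounded. Only these $2$-jets enter $\mathcal N_1$ and $\mathcal N_2$. Hence $\mathcal R=O[\gamma]$ as a $3$-jet.

Since $\beta>2\gamma$, we have $O[\gamma]=o(|d|)$. For $\nu>1/3$ we conclude that $\varphi=u_0^2+du_{-1}^2+o(|d|)$. For $\nu<1/3$ we get $\varphi=u_1^2+o(1)$, and we read \eqref{plane} backwards in time. This proves:

\begin{lemma}\label{jet}
Consider maps \eqref{plane} with $\varphi=k_0u_0^2+k_1u_{-1}^2$. For $1/3<\nu<1/2$, the $3$-jet of $\Pi_c$ is within $o(|d|)$ of the map with $(k_0,k_1)=(1,d)$. For $\nu<1/3$, the $3$-jet of $\Pi_c^{-1}$, in suitable coordinates, is within $o(1)$ of the map with $(k_0,k_1)=(0,1)$.
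\end{lemma}

\subsection{Normal form coefficients}\label{s:nf}

We use the standard normal forms \cite[Chs.~4 and 9]{Kuz}. For $c=\cos\phi$ they are
\begin{align*}
(\xi_1,\xi_2)&\mapsto(\xi_1+\xi_2,\ \xi_2+\mathsf a_1\xi_1^2+\mathsf b_1\xi_1\xi_2),&&c=1,\\
(\xi_1,\xi_2)&\mapsto(-\xi_1+\xi_2,\ -\xi_2+\mathsf a_2\xi_1^3+\mathsf b_2\xi_1^2\xi_2),&&c=-1,\\
Z&\mapsto e^{i\phi}\big(Z+\mathsf b\bar Z^2+\mathsf cZ|Z|^2+\mathsf d\bar Z^3\big),&&|c|<1 .
\end{align*}
Here $\mathsf b=0$ unless $c=-1/2$, and $\mathsf d=0$ unless $c=0$. We call the bifurcation \emph{non-degenerate} if
\[
\begin{array}{ll}
\text{R1 }(c=1):\ \ \mathsf a_1(\mathsf b_1-2\mathsf a_1)\ne0,\qquad&
\text{R2 }(c=-1):\ \ \mathsf a_2(\mathsf b_2+3\mathsf a_2)\neq0,\\[2pt]
\text{R3 }(c=-\frac12):\ \ \mathsf b\,(\re\mathsf c-|\mathsf b|^2)\ne0,\qquad&
\text{R4 }(c=0):\ \ \mathsf d\re\mathsf c\ne0,\ \ |\mathsf c|\neq|\mathsf d|,
\end{array}
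\]
and if $\re\mathsf c\ne0$ for the other values of $c$. These conditions are unchanged when the map is inverted.

Most of them are controlled by one quantity. For a map \eqref{plane}, let $\varphi_2$ be the quadratic part of $\varphi$. Let $l$ and $Q$ be the linear and quadratic parts of the logarithm of the Jacobian. For a quadratic form put $\langle Q_1u_{-1}^2+Q_2u_{-1}u_0+Q_3u_0^2\rangle=Q_1+cQ_2+Q_3$, and define
\[
\mathcal L=l(1,1)\langle\varphi_2\rangle+2(1-c)\langle Q\rangle .
\]
This is a polynomial in $c$ and the $3$-jet. A change of coordinates alters the logarithm of the Jacobian by a term $\cK\psi-\psi$. Such a term does not affect the coefficients that we compare below.

For $|c|<1$, normalize $u_0=Z+\bar Z+\cdots$. By \eqref{plane}, the coefficient of $|Z|^2$ in $u_0$, and in $u_{-1}$, is $\langle\varphi_2\rangle/(1-c)$. Comparing the coefficients of $|Z|^2$ in the logarithm of the Jacobian gives $\mathcal L=4(1-c)(\re\mathsf c-|\mathsf b|^2)$.

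For $c=-1$, on the line $\xi_2=0$ we have $u_j=(-1)^j\xi_1+\frac14\langle\varphi_2\rangle\xi_1^2+\cdots$. Comparing the coefficients of $\xi_1^2$ gives $\mathcal L=-4(\mathsf b_2+3\mathsf a_2)$.

For $c=1$ we have $\mathsf a_1=\langle\varphi_2\rangle$. Comparing the coefficients of $\xi_1$ gives $l(1,1)=\mathsf b_1-2\mathsf a_1$. So $\mathcal L=\mathsf a_1(\mathsf b_1-2\mathsf a_1)$.

The quadratic maps of Lemma \ref{jet} have Jacobian $1-2k_1u_{-1}$. Hence
\[
\mathcal L=-2k_1\big(k_0+(3-2c)k_1\big).
\]
Equating the resonant terms in \eqref{plane} gives the remaining coefficients:
\begin{align*}
2\mathsf a_2&=k_1^2-k_0^2,&&c=-1,\\
i\sqrt3\,\mathsf b&=k_0+k_1e^{-2\pi i/3},&&c=-1/2,\\
2i\mathsf c&=(k_0-ik_1)(k_0+3k_1),\qquad 2i\mathsf d=(k_0-ik_1)(k_1-k_0),&&c=0 .
\end{align*}
Now apply Lemma \ref{jet}. In both ranges of $\nu$, the numbers $\mathsf a_2,\mathsf b,\mathsf d$ stay away from zero at their resonances. For $1/3<\nu<1/2$ we get $\mathcal L=-2d+o(|d|)$ along the whole arc, and $|\mathsf c/\mathsf d|=1+4d+o(|d|)$ at R4. For $\nu<1/3$ the inverse map has $\mathcal L=-2(3-2c)+o(1)$, and $|\mathsf c/\mathsf d|=3+o(1)$ at R4. Since $\sign d=\sign\sigma_{123}$, we have proved:

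\begin{lemma}\label{nondeg}
Let $\nu<1/2$, $\nu\ne1/3$ and $\Delta>0$. For large $n$, every point of $NS_{n,i}$ is non-degenerate, including the four strong resonances. On the centre manifold, the NS bifurcation is supercritical if $\nu>1/3$ and $\sigma_{123}>0$, and subcritical otherwise.
\end{lemma}

\subsection{Cycles with two rounds}\label{s:double}

When $\Delta<0$, the line $q=0$ misses the circle. We show that a second round removes this obstruction. Assume $\sigma_{123}\neq0$.

\emph{An inequality between the minors.} Let $\hat S$ be the Schur complement of $S_{UU}$ in the block of $S$ on $\{1,2,3,4\}\cup U$. Then $\sigma_J$ is the principal minor of $\hat S$ on $J\cup\{4\}$. Since $\dot\Gamma_0$ is a bounded solution of the variational equation, $S$ maps a non-zero unstable vector to a stable one. Hence $\hat S_{44}=0$ and $\sigma_j=-\hat S_{j4}\hat S_{4j}$. For $i,j\le3$ put
\[
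n_{ij}=-\sigma_{123}\,\hat S_{4i}\,(\hat S^{-1})_{ij}\,\hat S_{j4}.
\]
This matrix has zero row and column sums. Also $n_{21}=\bar n_{12}$, $\bar n_{11}=n_{22}=\sigma_2\sigma_{13}=-\sigma_3b/2$ and $n_{33}=\sigma_3\sigma_{12}$. Therefore
\[
2\re n_{12}=n_{33}-n_{11}-n_{22}=\sigma_3(\sigma_{12}+\re b),
\]
and so $n_{11}n_{22}-(\re n_{12})^2=\sigma_3^2\Delta/4$. Jacobi's formula for the minors of an inverse gives $n_{11}n_{22}-|n_{12}|^2=\sigma_1\sigma_2\sigma_3\sigma_{123}$. Since $\sigma_1\sigma_2=\sigma_3^2R^2/4$, we conclude that
\begin{equation}\label{ineq}
\Delta\ge\Delta_0:=\sigma_3\sigma_{123}R^2 .
\end{equation}

\emph{The characteristic equation.} Take a two-round cycle with $T_j=2\pi n+\vartheta+\theta_j$, and let $(\theta_1,\theta_2,\hat\mu)$ stay in a compact set. Put $\rho=e^{-\hat\mu}/R(0)$ and $w_j=\rho e^{i\theta_j}$. The monodromy matrix is conjugate to $(S+o(1))e^{AT_2}(S+o(1))e^{AT_1}$. The computation of Section \ref{s:char} gives \eqref{chi}, with $T_1+T_2$ in the exponents and with the same orders of magnitude. The factors $p$ and $q$ are replaced, up to $o(1)$, by
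\[
\sum_{I,J}\hat S[I|J]\,\hat S[J|I]\ \prod_{i\in I}e^{(\lambda_i+\gamma)T_1}\prod_{j\in J}e^{(\lambda_j+\gamma)T_2}.
\]
Here $\hat S[I|J]$ is the minor with rows $I\cup\{4\}$ and columns $J\cup\{4\}$. The sets $I,J\subset\{1,2,3\}$ have one element for $p$, and two elements for $q$.

Since $\hat S_{44}=0$, the first sum is $p(w_1)p(w_2)$. The second is a symmetric function $B(w_1,w_2)$, real-affine in each variable. To find it on the diagonal, use the identity $e_3(M^2)=e_3(M)^2-2e_2(M)e_4(M)$ for $4\times4$ matrices. Apply it to $M=\hat S\,\mathrm{diag}(e^{iT},e^{-iT},R\rho,x)$ and compare the coefficients of $x^2$. This gives
\begin{equation}\label{Bdiag}
B(w,w)=q(w)^2+2\Delta_0\,\mathcal Q(w),\qquad \mathcal Q(w)=\re w-|w|^2=\tfrac14-|w-\tfrac12|^2 .
\end{equation}

Now let $\Delta<0$. Homogenize $\mathcal Q$ and $q$ with a third variable. Then $\mathcal Q$ is a form of signature $(+,-,-)$, and the dual form takes the value $-4\Delta>0$ on $q$. By the reverse Cauchy--Schwarz inequality, $q^2+4\Delta\mathcal Q$ is non-negative and vanishes only on one line, which lies inside the positive cone. In the $w$-plane this means that
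\[
q(w)^2+4\Delta\,\mathcal Q(w)=\|w-w_0\|^2
\]
for a point $w_0$ inside the circle and the norm of some inner product $(\cdot,\cdot)$. Polarizing \eqref{Bdiag}, we get
\[
B(w_1,w_2)=(1-\varpi)\,q(w_1)q(w_2)+\varpi\,(w_1-w_0,w_2-w_0),\qquad \varpi=\frac{\Delta_0}{2\Delta}.
\]
By \eqref{ineq} we have $\varpi\ge1/2$, so $|1-\varpi|\le\varpi$. On the circle $\|w-w_0\|=|q(w)|>0$, and outside it $\|w-w_0\|>|q(w)|$. Consequently
\begin{equation}\label{neg}
B(w_1,w_2)<0\quad\text{if $w_1$ is on the circle, $w_2$ is outside it, and $w_0\in[w_1,w_2]$.}
\end{equation}

\emph{A path on which $B$ changes sign.} One equation for a two-round cycle determines $\mu_2$. By \eqref{E} and \eqref{m}, the other converges in $C^1$, after normalization, to
\[
G(\theta_1,\rho)=G(\theta_2,\rho),\qquad G(\theta,\rho)=e^{-\gamma\theta}\Big(\frac\rho\gamma+\frac{\sin\theta-\gamma\cos\theta}{1+\gamma^2}\Big).
\]
Note that $G_\theta=e^{-\gamma\theta}(\cos\theta-\rho)$. Take $0<\theta_1<\pi/2$ and $\rho=\cos\theta_1$. Then $G$ decreases on $(\theta_1-2\pi,-\theta_1)$ and increases on $(-\theta_1,\theta_1)$. Also $G(\theta_1)>0$, so
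\[
G(\theta_1-2\pi)=e^{2\pi\gamma}G(\theta_1)>G(\theta_1)>G(-\theta_1).
\]
Hence there is a unique solution $\theta_2\in(\theta_1-2\pi,-\theta_1)$. It is simple, and $w_2$ lies outside the circle. As $\theta_1\to0$ we have $\theta_2\to0^-$, because $G(\cdot,1)$ is strictly monotone.

As $\theta_1$ goes from $0$ to $\pi/2$, both $w_1$ and $w_2$ travel from $1$ to $0$. The point $w_1$ follows the upper half of the circle, and $w_2$ avoids the positive real axis. Follow the first path, and then the second one backwards. This closed curve avoids the open disc. It meets the ray $[\frac12,\infty)$ only at $1$, where it crosses upwards. So it winds once around every point of the open disc, and the argument of $(w_1-w_0)/(w_2-w_0)$ increases by $2\pi$ in total.

At some $\theta_1=\theta''$ this argument equals $\pi$, and there $B<0$ by \eqref{neg}. At a small $\theta_1=\theta'>0$ we have $B>0$, because $B(1,1)=q_*(0)^2$.

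Consider a thin rectangle $\theta'\le\theta_1\le\theta''$, $|\rho-\cos\theta_1|\le\epsilon$. For large $n$, the implicit function theorem gives a continuous family of cycles over it, with $T_1\ne T_2$. The product $p(w_1)p(w_2)$ has opposite signs on the two long sides, and $B$ has opposite signs on the two short sides. By the Poincar\'e--Miranda theorem, every uniformly small continuous perturbation of this pair of functions has a common zero. For $\nu<1/2$, the normalized equations \eqref{div} are such a perturbation. So are the equations $\tau=s=0$, for any $\nu<1$. We summarize:

\begin{lemma}\label{double}
Let $\sigma_{123}\ne0$. If $\sigma_3\sigma_{123}>0$, then $\Delta>0$. If $\Delta<0$, then for every large $n$ there is a two-round cycle with $\mu=O(1/n)$, $T_j=2\pi n+O(1)$ and $\tau=s=0$. If also $\nu<1/2$, there is a cycle with the same bounds on $\mu$ and $T_j$ and with any prescribed pair of critical multipliers $e^{\pm i\phi}$, or with the pair $1,-1$.
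\end{lemma}

\subsection{Cycles with any number of rounds}\label{s:many}

Let $\cU$ and $\alpha$ be small. By Lemma \ref{pass}, the monodromy matrix of any cycle in $\cU$ is conjugate to a product of factors $S_je^{AT_j}$, with $S_j$ close to $S$ and $T_j$ large. Order all multipliers, including the trivial one, by decreasing modulus. Let $r_i$ be the spectral radius of the $i$-th exterior power, that is, the product of the first $i$ moduli. Put $\cD_j=\det e^{A_{uu}T_j}$.

Each matrix $\wedge^k(S_je^{AT_j})/\cD_j$ is close to one fixed matrix of rank one, whose non-zero eigenvalue is $\det S_{UU}$. These matrices preserve a common cone around the eigenvector, and on this cone they shrink lengths by at most a fixed factor. Hence $r_k\ge\prod_j(\cD_j/C)$.

If $k\geq1$, bounding the norms of the factors gives $r_{k-1}\le\prod_j(C\cD_je^{-\eta T_j})<r_k$. So the first $k$ multipliers lie outside the unit circle. If $\nu>1/2$, the same bound holds for $r_{k+3}$. Then $r_{k+3}<r_k$, so the $(k+3)$-th multiplier lies inside the unit circle. At most two multipliers remain, and one of them is trivial.

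If $k=0$ and $\nu<1/3$, the cone argument applies to $\wedge^4$, because $\sigma_{123}\neq0$. It gives $r_4\ge\prod_j(e^{(\beta-3\gamma-\mu_1)T_j}/C)>1$. Thus:

\begin{lemma}\label{many}
Let $\cU$ and $\alpha$ be small. If $\nu>1/2$, no cycle in $\cU$ has two critical multipliers. If $\nu<1/3$ or $\dim W^u>1$, every cycle in $\cU$ has a multiplier outside the unit circle.
\end{lemma}

\section{Consequences for the ODE system}\label{s:main}

Equations \eqref{E} and \eqref{W} were obtained from the fixed point equations of $\Pi$ and $\Pi^2$ by eliminating variables with the implicit function theorem. When there is only one critical multiplier, they are therefore contact equivalent to the fixed point equations on the one-dimensional centre manifold. So generic folds and cusps of $\mu_2=m$ are generic fold and cusp bifurcations of cycles. Likewise, $W$ is a non-zero smooth multiple of the cubic coefficient of the flip normal form. Where $W=0$, the quintic term of \eqref{W} is a non-zero multiple of the quintic coefficient. Transversality holds because the PD arc is a regular zero set and the zeros of $W$ on it are simple.

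By Section \ref{s:prim}, there is only one critical multiplier near the tips. Lemmas \ref{scalar}, \ref{arc}, \ref{sum3} and \ref{nondeg}, together with Section \ref{s:prim}, now give our first main result. In it, $R$ and $\gamma$ are taken at $\mu=0$.

\begin{theorem}\label{main}
Let the $C^\infty$ system \eqref{ode}, with $N\ge4$, satisfy {\rm(A.1)--(A.5)}. Define $R$, $\Delta$ and $\varsigma$ by \eqref{const} and \eqref{sign}. For small $\mu$, consider the orbits in a small neighbourhood of $\Gamma_0\cup\{0\}$ whose passages near the equilibrium are sufficiently long. Then the following holds, with $n$ running over all large integers.
\begin{enumerate}
\item[\rm(i)] The primary cycles with a critical multiplier $1$ form curves $LP_n$. Each is a horn of two disjoint branches, joined at a generic cusp with
\[
\mu_1=-\frac{\ln R}{2\pi n}+O(n^{-2}).
\]
Every other point of $LP_n$ with only one critical multiplier is a generic fold.

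\item[\rm(ii)] The primary cycles with a multiplier $-1$ form immersed curves $PD_n$. If $\varsigma=1$, then $PD_n$ has no double point and no GPD point. If $\varsigma=-1$, it has exactly one double point and exactly two GPD points. Its loop surrounds the cusp, and both GPD points lie on the loop and are generic. Every other point of $PD_n$ with only one critical multiplier is a generic flip.

\item[\rm(iii)] The secondary homoclinic orbits form disjoint smooth curves $Hom_n^{(2)}$ in $\mu_2>0$. Each has exactly one turning point, which is quadratic, at
\[
\mu_1=-\frac1{2\pi n}\ln\frac{R\gamma}{\sqrt{1+\gamma^2}}+O(n^{-2}).
\]
The curves in {\rm(i)--(iii)} accumulate on the half-axis $\mu_2=0$, $\mu_1\ge0$.

\item[\rm(iv)] If $\nu>1/2$, or if $\nu<1/2$ and $\Delta<0$, no primary cycle has two critical multipliers. If $\nu<1/2$ and $\Delta>0$, such cycles form, for each $n$, exactly two LPPD points and two NS arcs, located as in \eqref{NSpos}. Each arc starts at an R1 point on $LP_n$, passes through one R4 point and one R3 point, and ends at an R2 point on $PD_n$. If $\nu=1/2$, each simple root of $s_*=1$ gives a sequence of such arcs, and each simple root of $s_*=-1$ gives a sequence of LPPD points.

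\item[\rm(v)] If $\nu<1/2$, $\nu\ne1/3$ and $\Delta>0$, all points of the NS arcs are transversally unfolded and non-degenerate in the sense of Section \ref{s:nf}. On the centre manifold, the torus bifurcation is supercritical if $\nu>1/3$ and $\sigma_{123}>0$, and subcritical otherwise.
\end{enumerate}
The cusps, GPD points, turning points, LPPD points and NS arcs converge to $\mu=0$ as $n\to\infty$.
\end{theorem}

The condition on the sign of $\Delta$ disappears once all cycles are admitted. Say that cycles with a given property \emph{bifurcate from} $\Gamma_0$ if every neighbourhood of $\Gamma_0\cup\{0\}$ contains such a cycle for some arbitrarily small $\alpha$.

\begin{theorem}\label{sharp}
Assume {\rm(A.1)--(A.5)}.
\begin{enumerate}
\item[\rm(a)] Let $\nu\ne1/2$ and $0\le\phi\le\pi$. Cycles with a pair of critical multipliers $e^{\pm i\phi}$ bifurcate from $\Gamma_0$ if and only if $\nu<1/2$. The least number of rounds is one if $\Delta>0$, and two if $\Delta<0$. The same holds for the pair $1,-1$.
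\item[\rm(b)] Let $\nu\neq1/3$. Asymptotically stable cycles bifurcate from $\Gamma_0$ if and only if $\dim W^u=1$ and $\nu>1/3$.
\item[\rm(c)] Let $N=4$ and $1/3<\nu<1/2$, and let the homoclinic orbits on the saddle side be untwisted. Then attracting invariant two-dimensional tori exist on open parameter sets that accumulate on $\alpha=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{main}(iv) and Lemmas \ref{double} and \ref{many}.

In (b), necessity is Lemma \ref{many}. Let $k=0$ and $\nu>1/3$. Then \eqref{chi} has no powers $\lambda^j$ with $j\geq2$, and the coefficients of $\lambda^{-j}$ with $j\ge2$ tend to zero. If $\nu>1/2$, then also $s\to0$, and Lemma \ref{arc} gives primary cycles with $\tau=0$ and $\mu\to0$. If $\nu\le1/2$, we solve $\tau=s=0$. For $\Delta>0$ this is the system $p+\cE=q+\cE=0$ solved in Section \ref{s:prim}. For $\Delta<0$ we use Lemma \ref{double}. In each case all non-trivial multipliers tend to zero as $n\to\infty$.

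In (c), Liouville's formula gives $\sigma_{123}=\det S>0$, and $\sigma_3>0$ by assumption. So $\Delta>0$ by Lemma \ref{double}. By Theorem \ref{main}(v) the torus bifurcations are supercritical, and the third multiplier equals $d$, which tends to zero.
\end{proof}

\section{The truncated model map}\label{s:model}

With $x_4=e^{-\beta T}$ and $\gamma=\beta\nu$, the model of \cite{KKM} is
\[
\begin{pmatrix}x_1\\x_3\\x_4\end{pmatrix}\mapsto
\begin{pmatrix}1\\1\\ \mu_2\end{pmatrix}
+x_1e^{-\gamma T}\begin{pmatrix}\alpha_1\cos(T+\phi_1)\\ \alpha_3\sin(T+\phi_2)\\ C_1\sin T\end{pmatrix}
+x_3e^{-(\gamma+\mu_1)T}\begin{pmatrix}\alpha_2\\ \alpha_4\\ C_2\end{pmatrix}.
\]
It is the local map of a linear system followed by an invertible affine map. We used only that $\Pi_{glob}$ is a local diffeomorphism, so Theorem \ref{main} applies to the model whenever (A.4) and (A.5) hold. Put $j(T)=\gamma\sin T-\cos T$. From the trace and the principal $2\times2$ minors of the Jacobian we read off, with coefficients at $\mu_1=0$,
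\begin{align*}
\beta p&=C_1j(T)+\gamma C_2e^{-\mu_1T},\\
\beta q&=-\alpha_1C_1\cos\phi_1+e^{-\mu_1T}\big[\gamma\alpha_1C_2\cos(T+\phi_1)-\gamma\alpha_2C_1\sin T\\
&\hspace{5.2cm}+\alpha_4C_1j(T)-\alpha_3C_2j(T+\phi_2)\big].
\end{align*}
Thus $\sigma_3=\nu C_2$. For $\nu>1/2$, spring areas occur exactly when $C_2<0$. For $\nu\le1/2$ the other constants matter as well. This explains why the scalar and the three-dimensional model can disagree in \cite{KKM}.

The computations in \cite{KKM} use the borderline value $\nu=1/2$, where $s_*=q_*$, with
\[
(C_1,C_2)=(0.8,1.2),\qquad(\alpha_1,\dots,\alpha_4)=(0.8,1.3,0.6,1.1),\qquad\phi_1=\phi_2=\pi/6 .
\]
The text there states $\beta=0.5$. However, in the table of codimension two points, values of $\mu_2$ on neighbouring horns have a ratio close to $0.533\approx e^{-0.2\pi}$. This indicates $\gamma=0.1$, so we take $\beta=0.2$.

Write $e^{(i-\mu_1)T}=\mathsf x+i\mathsf y$. The circle passes through $0$ and has centre $(10/3,-1/3)$, and
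\[
q\approx-2.771-1.047\,\mathsf x-2.432\,\mathsf y .
\]
On the circle, $q$ ranges approximately over $[-14.3,\,3.4]$, and $q_*(0)\approx-8.1$. Hence $\varsigma=-1$, and each of the equations $s_*=\pm1$ has two simple roots. So this model has infinite sequences of GPD, R1, R2, R3, R4 and LPPD points converging to $\mu=0$.

As a check, we compare with the table. The limits of $\mu_1T$ are approximately $-0.520$ and $-1.736$ on the NS arcs, and $0.3128$ on one of the LPPD sequences. So $1/\mu_1$ should change from one horn to the next by about $-12.09$, $-3.62$ and $20.09$. The seventh and eighth rows of the table give $-12.09$ for R1, $-3.65$ for R2 and $20.09$ for LPPD.

The perturbed Lorenz--Stenflo example of \cite{KKM} has $\nu\approx0.72$. Lemma \ref{many} therefore excludes torus bifurcations close to its 3DL transition.

\section{Discussion}

The bifurcations of primary cycles are organized by a circle and a line in the plane of the variable $e^{(\lambda_3-\lambda_2)T}$. The LP and PD curves follow the circle. For $\nu<1/2$, two multipliers can be prescribed independently where the line crosses it. If the line misses the circle, inequality \eqref{ineq} and a winding argument provide the same freedom for two-round cycles. No smooth homoclinic centre manifold is needed, because the coefficients of the characteristic polynomial are estimated one at a time.

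Some questions remain. We have not computed normal forms at the LPPD points, nor at the resonances of two-round cycles; for the latter we proved existence only. The values $\nu=1/2$ and $\nu=1/3$ have codimension three. At $\nu=1/2$ we gave only a sufficient condition for resonances. At $\nu=1/3$ the coefficient $d$ has a finite non-zero limit on the NS arcs, so three multipliers could become critical in a three-parameter family. By analogy with \cite{Ovs}, one may then expect discrete Lorenz attractors.

\end{document}
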